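\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}

\title{Bounding Zolotarev numbers using the trapezoidal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with a smaller constant, of the bound of Rubin, Townsend, and Wilber on the Zolotarev numbers of two Jordan regions. The rational function that we use comes from the trapezoidal rule for a winding number, and its error is read off from two geometric series. A second short argument, based on a Blaschke product, strengthens the explicit form of their bound. For convex sets, it gives $Z_n(E,F)\leq 4/(h^n-7)$ whenever $h^n>7$, where $h=\exp(1/{\rm cap}(E,F))$.
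\end{abstract}

\section{Introduction}\label{sec:intro}
For disjoint compact sets $E,F\subset\mathbb{C}$, the $n$th Zolotarev number is
\[
Z_n(E,F)=\inf_{s\in\mathcal{R}_{n,n}}\frac{\sup_{z\in E}|s(z)|}{\inf_{z\in F}|s(z)|},
\]
where $\mathcal{R}_{n,n}$ consists of the quotients of two polynomials of degree at most $n$. These numbers control the singular values of matrices with displacement structure~\cite{BT} and the convergence of the alternating direction implicit method~\cite{Starke}. Except in Section~\ref{sec:other}, each of $E$ and $F$ is a rectifiable Jordan curve together with its interior.

The rate of decay is determined by the condenser capacity ${\rm cap}(E,F)$. Gonchar~\cite{Gonchar} showed that
\[
Z_n(E,F)\geq h^{-n},\qquad Z_n(E,F)^{1/n}\to h^{-1},\qquad h=\exp(1/{\rm cap}(E,F)).
\]
The product $h^nZ_n(E,F)$ equals $1$ for two disks~\cite{Starke} and is at most $4$ for two real intervals~\cite{BT}. For general regions, Ganelius~\cite{Ganelius} bounded it by $4000n^2$ using rational analogues of the Faber polynomials. Rubin, Townsend, and Wilber~\cite{RTW} refined his analysis and obtained a constant that depends only on the shapes of $E$ and $F$. We know of no other proof of their theorem, and our purpose is to give a simpler one.

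\subsection{The total rotation}
The shapes enter through the following quantity.

\begin{definition}
Let $K$ be a region bounded by a rectifiable Jordan curve, and let $\theta$ be the tangent angle of $\partial K$ as a function of arc length. If $\theta$ has a representative of bounded variation, then $\Rot(K)=\frac{1}{2\pi}\int_{\partial K}|d\theta|$, where the variation is taken over one full circuit. Otherwise, $\Rot(K)=\infty$.
\end{definition}

Convex regions have $\Rot(K)=1$. We write
\[
a=2\Rot(E),\qquad b=2\Rot(F),
\]
and we assume that both are finite, as there is nothing to prove otherwise. As in~\cite{RTW}, the total rotation is used only through Radon's classical inequality~\cite{Radon,Gaier}:
\begin{equation}\label{eq:radon}
\int_{\partial K}|d_\zeta\arg(\zeta-z)|\leq 2\pi\Rot(K),\qquad z\in\mathbb{C}\setminus\partial K.
\end{equation}
For completeness, Appendix~\ref{app:radon} contains a proof.

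\subsection{Main Theorem}
The main theorem of~\cite[Thm.~1.2]{RTW} states that
\begin{equation}\label{eq:RTW}
Z_n(E,F)\leq(2\Rot(E)+1)(2\Rot(F)+1)h^{-n}+\mathcal{O}(h^{-2n}),\qquad n\to\infty,
\end{equation}
so that the constant is $9$ for convex sets. We prove it in the following stronger form.

\begin{theorem}[Main Theorem]\label{thm:main}
If $E,F\subset\mathbb{C}$ are disjoint, simply connected, compact sets bounded by rectifiable Jordan curves, then
\[
\limsup_{n\to\infty}\,h^nZ_n(E,F)\leq 4\Rot(E)\Rot(F).
\]
\end{theorem}

Since $ab<(a+1)(b+1)$, it follows that~\eqref{eq:RTW} holds for all large $n$ even without its remainder term. The theorem of~\cite{RTW} also has an explicit form for finite $n$~\cite[Thm.~4.2]{RTW}. That form is implied by our second result (see Section~\ref{sec:compare}).

\begin{theorem}[Explicit bound]\label{thm:explicit}
Let $E$ and $F$ be as in Theorem~\ref{thm:main}, let $n\geq1$, and set $L_n=(a+bh^{-n})/(1-h^{-2n})$. If $h^n>(b+1)L_n$, then
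\[
Z_n(E,F)\leq\frac{bL_n}{h^n-(b+1)L_n}.
\]
In particular, if $E$ and $F$ are convex and $h^n>7$, then $Z_n(E,F)\leq 4/(h^n-7)$.
\end{theorem}

The proof in~\cite{RTW} takes a Cauchy integral of a power of a conformal map, counts the zeros of the result, and then takes a Cauchy integral of its reciprocal. Estimating these integrals requires the Sokhotski--Plemelj formulas, Koebe's theorem, and a constrained optimization over contours. To prove Theorem~\ref{thm:main}, we instead approximate the function that equals $1$ on $E$ and $0$ on $F$. This treats both sets at once with a single Cauchy integral of an explicit function. There are no zeros to count, and none of those three tools is needed. For Theorem~\ref{thm:explicit}, we keep Ganelius's first integral and the zero count, and replace the remaining estimates by the maximum principle and one more use of~\eqref{eq:radon}.

Several ingredients are borrowed. The equivalence between Zolotarev's problem and the approximation of a step function is due to Achieser for intervals and to Istace and Thiran~\cite{IT} in general; see also~\cite{TW}. Hale, Higham, and Trefethen~\cite{HHT} transplanted the trapezoidal rule from an annulus to compute matrix functions, and the analysis of the rule by geometric series is classical~\cite{TrW}. Links between quadrature and Zolotarev's problems appear in~\cite{CL} for circles and in~\cite{HT} numerically. Lemma~\ref{lem:double} is the standard double-layer estimate behind bounds on Faber polynomials~\cite{KP}, written in the form used in~\cite{CP}. The inequalities~\eqref{eq:pair} are a short rederivation of the two relations in the proof of~\cite[Lem.~3.1]{RTW}. Finally, Section~\ref{sec:step2} applies the Faber transform to a rational function, a device used in~\cite{Ellacott,BR} and, with Blaschke products, in the analysis of rational Krylov methods~\cite{Beckermann}.

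\subsection{Conformal mapping onto an annulus}\label{sec:map}
Let $\Chat$ be the Riemann sphere and $\Omega=\Chat\setminus(E\cup F)$. We use the following classical facts. There is a conformal map
\[
\Phi:\Omega\to\{\omega:1<|\omega|<h\}
\]
that extends to a homeomorphism of the closures, with $|\Phi|=1$ on $\partial E$ and $|\Phi|=h$ on $\partial F$. Because the boundaries are rectifiable, $\Psi=\Phi^{-1}$ is absolutely continuous on both boundary circles. The boundary statements are the theorems of Carath\'eodory and of F.~and M.~Riesz~\cite[Chs.~2 and~6]{Pommerenke}, which pass from the disk to the annulus by Schwarz reflection. We set $\omega_0=\Phi(\infty)$, so that $1<|\omega_0|<h$.

\subsection{Paper summary}
Section~\ref{sec:cauchy} contains two lemmas on Cauchy integrals, and Section~\ref{sec:trap} proves the Main Theorem. Section~\ref{sec:explicit}, which is independent of Section~\ref{sec:trap}, proves the explicit bound. Section~\ref{sec:other} covers the case in which $F$ surrounds $E$.

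\section{Bounding Cauchy integrals}\label{sec:cauchy}
Let $K$ be $E$, $F$, or $E\cup F$, with interior $K^\circ$ and with each boundary curve oriented counterclockwise. For $f$ continuous on $\partial K$, define
\[
\C_Kf(z)=\frac{1}{2\pi i}\int_{\partial K}\frac{f(\zeta)\,d\zeta}{\zeta-z},\qquad z\notin\partial K.
\]
Suppose that $f$ is meromorphic in $\Chat\setminus K$, has $n$ poles counted with multiplicity, and extends continuously to $\partial K$. Its \emph{rational part} $r\in\mathcal{R}_{n,n}$ is the sum of its principal parts (including the one at $\infty$, if any) and of the constant that makes $f-r$ vanish at $\infty$. Cauchy's formula, applied to $r$ inside $K$ and to $f-r$ outside $K$, gives
\begin{equation}\label{eq:cauchy}
\C_Kf=\begin{cases} r&\text{in }K^\circ,\\ r-f&\text{in }\Chat\setminus K.\end{cases}
\end{equation}
If $f$ has no poles, then $r$ is the constant $f(\infty)$.

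\begin{lemma}\label{lem:double}
Let $K$ be $E$ or $F$, and let $f$ be continuous with $|f|=1$ on $\partial K$. Then
\[
\bigl|\C_Kf(z)+\overline{\C_K(1/f)(z)}\bigr|\leq2\Rot(K),\qquad z\in\mathbb{C}\setminus\partial K.
\]
\end{lemma}
\begin{proof}
Since $1/f=\overline f$, the sum equals $\frac1\pi\int_{\partial K}f(\zeta)\,d_\zeta\arg(\zeta-z)$. Now apply~\eqref{eq:radon}.
\end{proof}

For $k\geq1$, set
\[
X_k=\C_E(\Phi^k),\qquad Y_k=\C_F\bigl((h/\Phi)^k\bigr).
\]
In $E^\circ\cup F^\circ$, formula~\eqref{eq:cauchy} with $K=E\cup F$ shows that
\[
\C_E(\Phi^{-k})=\omega_0^{-k}-h^{-k}Y_k,\qquad \C_F\bigl((\Phi/h)^k\bigr)=(\omega_0/h)^k-h^{-k}X_k.
\]
Hence, Lemma~\ref{lem:double} gives
\begin{equation}\label{eq:pair}
\bigl|X_k-h^{-k}\overline{Y_k}+\overline{\omega_0}^{\,-k}\bigr|\leq a,\qquad
\bigl|\overline{Y_k}-h^{-k}X_k+(\omega_0/h)^k\bigr|\leq b\qquad\text{in }E^\circ\cup F^\circ.
\end{equation}

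\begin{lemma}\label{lem:XY}
As $k\to\infty$, we have $\sup_{E^\circ}|X_k-Y_k|\leq a+o(1)$ and $\sup_{F^\circ}|X_k-Y_k|\leq b+o(1)$.
\end{lemma}
\begin{proof}
Parameterize $\partial E$ by $\gamma(t)=\Psi(e^{it})$. For each $z\in F$, the Riemann--Lebesgue lemma gives
\[
X_k(z)=\frac1{2\pi i}\int_0^{2\pi}e^{ikt}\frac{\gamma'(t)}{\gamma(t)-z}\,dt\to0.
\]
The $X_k$ are equicontinuous on $F$ because ${\rm dist}(E,F)>0$, so the convergence is uniform on $F$. In the same way, $Y_k\to0$ uniformly on $E$. Since $1<|\omega_0|<h$, it follows from~\eqref{eq:pair} that $\sup_{E^\circ}|X_k|\leq a+o(1)$ and $\sup_{F^\circ}|Y_k|\leq b+o(1)$.
\end{proof}

\section{Using the trapezoidal rule to bound a Zolotarev number}\label{sec:trap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=h^{-n/2}$. The function
\[
f=\frac{1}{1-\varepsilon\Phi^n}
\]
has exactly $n$ poles in $\Omega$, so its rational part $t_n$ belongs to $\mathcal{R}_{n,n}$. On the boundary of $\Omega$, we have the uniformly convergent geometric series
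\[
f=1+\sum_{m\geq1}\varepsilon^m\Phi^{mn}\quad\text{on }\partial E,\qquad
f=-\sum_{m\geq1}\varepsilon^m(h/\Phi)^{mn}\quad\text{on }\partial F.
\]
We substitute them into~\eqref{eq:cauchy} with $K=E\cup F$ and obtain
\[
t_n=\C_E1+\sum_{m\geq1}\varepsilon^m(X_{mn}-Y_{mn})\qquad\text{in }E^\circ\cup F^\circ.
\]
The winding number $\C_E1$ is $1$ in $E^\circ$ and $0$ in $F^\circ$. Every index $mn$ is at least $n$, so Lemma~\ref{lem:XY} and the continuity of $t_n$ on $E\cup F$ give
\[
\sup_E|1-t_n|\leq(a+o(1))\,\varepsilon,\qquad \sup_F|t_n|\leq(b+o(1))\,\varepsilon,\qquad n\to\infty.
\]
Taking $s=(1-t_n)/t_n\in\mathcal{R}_{n,n}$ in the definition of $Z_n(E,F)$, we conclude that
\[
Z_n(E,F)\leq\sup_E\left|\frac{1-t_n}{t_n}\right|\,\sup_F\left|\frac{t_n}{1-t_n}\right|\leq(ab+o(1))\,h^{-n}.\qedhere
\]
\end{proof}

The function $t_n$ has a closed form. Let $\omega_j=\sqrt h\,e^{2\pi ij/n}$ for $1\leq j\leq n$. If none of these points equals $\Phi(\infty)$, then computing the residues of $f$ gives
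\[
t_n(z)=f(\infty)+\frac1n\sum_{j=1}^n\frac{\omega_j\Psi'(\omega_j)}{\Psi(\omega_j)-z}.
\]
The sum is the $n$-point trapezoidal rule for $\frac1{2\pi i}\int d\zeta/(\zeta-z)$ along the level curve $|\Phi|=\sqrt h$.

\section{Using a Blaschke product to obtain an explicit bound}\label{sec:explicit}
The Riemann--Lebesgue lemma provides no rate, so we prove Theorem~\ref{thm:explicit} directly from~\eqref{eq:pair}. Fix $n\geq1$ with $h^n>(b+1)L_n$, and let $D=\Chat\setminus F$.

\subsection{Step 1: Constructing a Blaschke product that is small on $E$}
Take $k=n$ in~\eqref{eq:pair}, and add $h^{-n}$ times the second expression to the first. This eliminates $\overline{Y_n}$ and shows that, for a constant $c$,
\[
|X_n+c|\leq L_n\qquad\text{in }E^\circ\cup F^\circ.
\]
The function $R=c+\omega_0^n-\C_F(\Phi^n)$ is holomorphic in $D$. Up to an additive constant, it is the function of Ganelius that is called $R_n$ in~\cite{RTW}. By~\eqref{eq:cauchy} with $K=E\cup F$,
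\[
R=X_n+c\quad\text{in }E^\circ,\qquad R=\Phi^n+X_n+c\quad\text{in }\Omega.
\]
Thus $|R|\leq L_n$ on $E$. Since $X_n$ is holomorphic near $F$, the function $R$ extends continuously to $\partial F$, where $|R-\Phi^n|\leq L_n<h^n=|\Phi^n|$. Therefore $R$, like $\Phi^n$, winds $n$ times around $0$ along $\partial D$, and so it has exactly $n$ zeros $z_1,\ldots,z_n$ in $D$, listed with multiplicity.

Let $B=\varphi_1\cdots\varphi_n$, where $\varphi_j$ maps $D$ conformally onto the unit disk with $\varphi_j(z_j)=0$. Then $B/R$ is holomorphic in $D$, and on $\partial F$ we have $|B|=1$ and $|R|\geq h^n-L_n$. By the maximum principle, $|B|\leq|R|/(h^n-L_n)$ in $D$. In particular,
\begin{equation}\label{eq:B}
|B|\leq\frac{L_n}{h^n-L_n}\qquad\text{on }E.
\end{equation}

\subsection{Step 2: Constructing a rational function}\label{sec:step2}
The advantage of $B$ over $R$ is that Lemma~\ref{lem:double} applies to it. Let $s_n\in\mathcal{R}_{n,n}$ be the rational part of $1/B$ plus the constant $\overline{B(\infty)}$. By~\eqref{eq:cauchy} with $K=F$,
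\[
\C_F(1/B)+\overline{\C_FB}=\begin{cases}s_n&\text{in }F^\circ,\\ s_n-(1/B+\overline B)&\text{in }D.\end{cases}
\]
The left side has modulus at most $b$ by Lemma~\ref{lem:double}. Since $|1/B+\overline B|=(1+|B|^2)/|B|\geq1/|B|$, we find from~\eqref{eq:B} that
\[
\sup_F|s_n|\leq b,\qquad \inf_E|s_n|\geq\frac{h^n-L_n}{L_n}-b=\frac{h^n-(b+1)L_n}{L_n}.
\]
Taking $s=1/s_n$ in the definition of $Z_n(E,F)$ gives the bound in Theorem~\ref{thm:explicit}. For convex sets, $a=b=2$ and $L_n=2/(1-h^{-n})$, so the hypothesis becomes $h^n>7$ and the bound becomes $4/(h^n-7)$. \qed

\subsection{Recovering the earlier explicit bound}\label{sec:compare}
Write $q=h^{-n}$ and
\[
M=a+1+(b+1)q,\qquad M'=b+1+(a+1)q,\qquad P=\frac{MM'}{1-q^2}.
\]
In this notation, the bound in~\cite[Thm.~4.2]{RTW} reads
\begin{equation}\label{eq:RTWexplicit}
Z_n(E,F)\leq\frac{Pq+\dfrac{32nMq^2}{(1-(1+M)q)^2}}{\max\left\{0,\;1-Pq-\dfrac{Mq}{1-(1+M)q}-q^2\right\}}.
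\end{equation}
It is stated for $n>1+1/(h-1)$ such that $h^n$ exceeds the positive root of $x^2-(a+2)x-(b+1)$. The last condition says that $(1+M)q<1$. Hence, whenever the right side of~\eqref{eq:RTWexplicit} is finite, we have $Pq<1$ and that side is at least $Pq/(1-Pq)$. Since $(b+1)L_n\leq P$, Theorem~\ref{thm:explicit} then applies and gives $Z_n(E,F)\leq Pq/(1-Pq)$. This proves~\eqref{eq:RTWexplicit}.

\section{Other cases}\label{sec:other}
Theorems~\ref{thm:main} and~\ref{thm:explicit} also hold when $F\subset\Chat$ is the closed exterior of a rectifiable Jordan curve that surrounds $E$, which is the setting of~\cite[Sec.~5.1]{RTW}. In this case, orient $\partial F$ clockwise and define the rational part of a function to be the sum of its principal parts, with no constant. Then~\eqref{eq:cauchy} remains true for $K=F$ and $K=E\cup F$, and a function without poles has rational part $0$. The proofs carry over once the terms containing $\omega_0$, $f(\infty)$, or $B(\infty)$ are deleted.

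\appendix
\section{Proving Radon's inequality}\label{app:radon}
First let $\zeta$ move along a polygonal path that avoids $z$, and let $T\in[0,\pi]$ be the angle between $\zeta-z$ and the direction of motion. Along an edge, $T$ decreases by exactly the angle that the edge subtends at $z$. At a vertex, $T$ increases by at most the turning angle. Therefore,
\[
\int|d_\zeta\arg(\zeta-z)|\leq\int|d\theta|+T_{\rm start}-T_{\rm end}.
\]
Now parameterize $\partial K$ by arc length as $\zeta(s)=\zeta(0)+\int_0^se^{i\theta(u)}du$, starting from a point at which the tangent is continuous. Replace $\theta(u)$ by its value at the nearest point of a uniform grid that includes both endpoints. This does not increase the variation of $\theta$, and it produces a polygonal path whose first and last edges have the same direction. As the grid is refined, the unit tangents converge almost everywhere and the paths converge uniformly to the closed curve $\partial K$. Hence $T_{\rm start}-T_{\rm end}\to0$, and~\eqref{eq:radon} follows by dominated convergence.

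\end{document}
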